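\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=2cm,vmargin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ind}{\mathbf 1}
\title{Minimax estimation of the extremal index for mixing time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal rate of convergence for estimating the extremal index of a stationary time series with unknown marginal distribution, under a bound $a(h)$ on the strong mixing coefficients and a second order condition. The usual block estimators are limited to the rate $n^{-1/3}$, even for max-stable series. We cancel their bias by combining two block lengths and several thresholds, and we reduce the variance with a kernel that changes with the block length. Matching lower bounds show that the resulting rate is exact, logarithmic factors included. For max-stable series it is $(n\log n)^{-b/(2b+1)}$ when $a(h)\asymp h^{-b}$ with $b>1$, and $(\log\log n/n)^{1/2}$ under geometric mixing. The rate $n^{-1/2}$ is attainable if and only if $\sum_h1/|\log a(h)|<\infty$.
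\end{abstract}

\section{\textsf{INTRODUCTION}}

Storms, floods and large financial losses tend to arrive in clusters. The marginal tail of a time series is therefore not enough to evaluate the risk of an extreme event over a long period. The missing parameter is the extremal index of Leadbetter (1983). A stationary sequence $(X_t)$ with continuous marginal distribution function $F$ has extremal index $\theta$ if, for all $\tau>0$,
$$
\PP\Big(\max_{1\le t\le n}X_t\le u_n\Big)\longrightarrow e^{-\theta\tau}\qquad\text{whenever } n\{1-F(u_n)\}\to\tau .
$$
Many estimators of $\theta$ are available. They are based on blocks or runs of exceedances (Hsing, 1993; Smith and Weissman, 1994; Weissman and Novak, 1998), on the times between exceedances (Ferro and Segers, 2003), or on block maxima (Robert, Segers and Ferro, 2009; Northrop, 2015; Berghaus and B\"ucher, 2018; B\"ucher and Jennessen, 2020). For the extreme value index, the best attainable rates have been known since Hall and Welsh (1984) and Drees (1998). For the extremal index the same question has, to our knowledge, remained open, and we know of no minimax lower bound for it. We answer it under the two conditions below.

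Let $\alpha(h)$ be the supremum of $|\PP(G\cap G')-\PP(G)\PP(G')|$ over $G\in\sigma(X_t,t\le0)$ and $G'\in\sigma(X_t,t\ge h)$. It is bounded by the $\beta$-mixing coefficient $\beta(h)$ of the same two $\sigma$-algebras. We fix a nonincreasing sequence $a(h)\in(0,1/4]$ such that, for some $b>1$ and $C_0\geq1$,
\begin{equation}\label{env}
a(h')\le C_0\,(h/h')^b\,a(h),\qquad h'\ge h\ge1 .
\end{equation}
This allows polynomial, geometric and faster decay.

\medskip\noindent
{\bf Mixing condition $(C_M)$.} {\it For all $h\ge1$, $\alpha(h)\le a(h)$.}
\medskip

For $z>0$ and a finite set $I\subset\mathbb Z$, put $u_z=F^{\leftarrow}(e^{-z})$ and
$$
H_I(z)=-\frac1z\log\PP\Big(\max_{t\in I}X_t\le u_z\Big).
$$
For a max-stable series $H_I$ is constant, equal to the extremal coefficient of $I$. In general we ask for smoothness of order $\rho$ at $z=0$. Fix $\rho>0$ and $B\ge1$, and let $q=\lceil\rho\rceil-1$.

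\medskip\noindent
{\bf Second order condition $(C_{SO})$.} {\it For each finite $I$ there is a polynomial $P_I$ of degree at most $q$, with coefficients bounded by $B|I|$, such that}
$$
|H_I(z)-P_I(z)|\le B|I|z^\rho,\qquad 0<z\le 1/(2|I|).
$$
We also allow $\rho=\infty$, by which we mean that $q=0$ and $H_I=P_I$. In that case all remainders $z^\rho$, $z^{1+\rho}$, $r^{-\rho}$ are read as $0$, and the exponents $1/(1+\rho)$, $\rho/(1+\rho)$ as $0$ and $1$. The class of stationary laws with continuous margins that satisfy $(C_M)$ and $(C_{SO})$ is denoted by $\mathcal P$. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ hide constants that depend only on $a$, $\rho$ and $B$.

Write $V(I)=P_I(0)$, and $H_r$, $P_r$, $V(r)$ when $I=\{1,\dots,r\}$. Proposition 2 in the appendix shows that every law in $\mathcal P$ has an extremal index, that $\theta=\lim V(r)/r$, and that
\begin{equation}\label{barrier}
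\frac{V(r)}r\ \ge\ \theta+\frac{1-\theta}{r}.
\end{equation}
For a max-stable series, the estimators built on maxima over blocks of length $r$ estimate $V(r)/r$, with a stochastic error of order $\sqrt{r/n}$. When $\theta<1$, balancing this with (\ref{barrier}) gives at best $n^{-1/3}$. The closest earlier work on bias is that of Gomes, Hall and Miranda (2008) and Drees (2011), who combine several thresholds. The former assume a local dependence condition that restricts the shape of the clusters, and the correction of the latter is not aimed at the term $1/r$. Several block lengths were combined by Zou, Volgushev and B\"ucher (2021) to estimate an extreme value copula.

Our starting point is the method of Chavez-Demoulin and Guillou (2017) for the extreme value index of a $\beta$-mixing series, which builds on Goegebeur and Guillou (2013). They average a tail statistic over thresholds against a kernel, take a signed mixture of such estimators whose biases cancel, and choose the kernel with a view to the variance. We carry this plan over to $\theta$, where there are two sources of bias, the threshold and the block length. Here the choice of the kernel turns out to affect the rate of convergence itself.

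Section 2 contains the estimators and the lower bound. Section 3 checks the conditions on some models, and Section 4 concludes. The proofs are collected in the appendix.

\section{\textsf{METHODOLOGY AND MAIN RESULTS}}

For a block length $r$, let $M_i=\max\{X_t:(i-1)r<t\le ir\}$ and $N=\lfloor n/r\rfloor-3$. We write $p_r(u)=\PP(M_1\le u)$ and estimate $p_{kr}(u)$ by
$$
\widehat p_{r,k}(u)=\frac1N\sum_{i=1}^N\ind\{\max(M_i,\dots,M_{i+k-1})\le u\},\qquad k=1,2,4.
$$
The empirical distribution function of $X_1,\dots,X_n$ is $F_n$. A statistic that is undefined is set to $1$.

\subsection{\textsf{Cancellation of the bias}}

A bias proportional to $1/r$ is removed by the mixture with weights $2$ and $-1$,
$$
\vartheta_r:=2\,\frac{V(2r)}{2r}-\frac{V(r)}r=\frac{V(2r)-V(r)}r .
$$
We shall see that $0\le\vartheta_r-\theta\lesssim a(r)+r^{-\rho}$, so that no further power of $1/r$ has to be cancelled. For the bias due to the threshold, let $\Delta_0,\dots,\Delta_q$ solve the Vandermonde system
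\begin{equation}\label{weights}
\sum_{i=0}^q\Delta_i=1,\qquad\sum_{i=0}^q\Delta_i2^{-ij}=0\quad(1\le j\le q).
\end{equation}
With $x_i=2^{-i}/(8r)$ and $\widehat u_i=F_n^{\leftarrow}(e^{-x_i})$, define
$$
\widehat\vartheta_r=\sum_{i=0}^q\frac{\Delta_i}{r x_i}\log\frac{\widehat p_{r,1}(\widehat u_i)}{\widehat p_{r,2}(\widehat u_i)} .
$$
Ratios of non-exceedance probabilities for two window lengths also underlie the method of Naess and Gaidai (2009). The variability of the number of exceedances is measured by
$$
T(z)=1+\sum_{h\ge1:\ a(h)\ge z^{1+\rho}}a(h)^{\rho/(1+\rho)},\qquad 0<z<1 .
$$

\begin{theorem}
Let $\sigma_r^2=rT(1/(8r))/n$. There are constants $c,C>0$ such that, for all $r\ge1$ and $1\le A\le c/\sigma_r$,
$$
\sup_{\mathcal P}\PP\Big(|\widehat\vartheta_r-\theta|>C\{a(r)+r^{-\rho}+A\sigma_r\}\Big)\le CA^{-2}.
$$
The same holds, with other constants, if $q$ is replaced in the estimator by a larger fixed integer.
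\end{theorem}

For geometrically mixing max-stable series this gives $\sqrt{\log n/n}$, which is still not optimal.

\subsection{\textsf{Reduction of the variance}}

Put $\lambda_r=\vartheta_{2r}/\vartheta_r$. Then $\theta=\vartheta_{r_0}\lambda_{r_0}\lambda_{2r_0}\lambda_{4r_0}\cdots$ for any $r_0$, and we can estimate each factor with its own thresholds. Let
$$
\Phi(x_1,x_2,x_4)=\frac{\log(x_2/x_4)}{2\log(x_1/x_2)},\qquad Q_r(t)=\widehat p_{r,1}^{\,\leftarrow}(e^{-t}).
$$
Each kernel $K$ with integral $1$ gives an estimator
$$
\widehat\lambda_r(K)=\int_0^1\Phi\big(\widehat p_{r,1}(Q_r(t)),\,\widehat p_{r,2}(Q_r(t)),\,\widehat p_{r,4}(Q_r(t))\big)K(t)\,dt .
$$
To first order, the integrand is insensitive to isolated short clusters. Its error comes from pairs of exceedances that are between $r$ and $4r$ apart. The resulting covariance is at most of order $(r/n)e^{-|\log t-\log t'|}$, as long as $t$ and $t'$ exceed a small power of $a(r)$. The variance is thus reduced by spreading the kernel uniformly in $\log t$. With $L_r=\log(1/a(r))$, we take
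$$
K_r^0(t)=\frac{\ind\{t_0a(r)^{2\kappa}\le t\le t_0a(r)^{\kappa}\}}{\kappa L_r\,t},\qquad K_r(t)=\sum_{i=0}^q\Delta_i2^iK_r^0(2^it),
$$
where $\kappa$ and $t_0$ are positive constants given in (\ref{constants}). By (\ref{weights}), $\int K_r=1$ and $\int t^jK_r(t)\,dt=0$ for $1\le j\le q$.

For $n$ large, define
\begin{align}
r_n&=\max\Big\{r:\ n\,a(r)^2\ge\sum_{h=1}^r\frac1{L_h}\Big\},& s_n&=\Big(\frac1n\sum_{h=1}^{r_n}\frac1{L_h}\Big)^{1/2},\label{sn}\\
z_n&=\inf\{z\in(0,1):\ nz^{1+2\rho}\ge T(z)\},& w_n&=z_n^{\rho}.\label{wn}
\end{align}
If $\rho<\infty$, let $r_0$ be the power of $2$ with $2z_n\le1/(8r_0)<4z_n$. If $\rho=\infty$, let $r_0=1$ and $w_n=0$. Let $\mathcal R$ be the set, possibly empty, of powers of $2$ in $[r_0,r_n]$. The final estimator and its rate are
$$
\widehat\theta_n=\widehat\vartheta_{r_0}\prod_{r\in\mathcal R}\widehat\lambda_r(K_r),\qquad R_n=s_n+w_n .
$$

\begin{theorem}
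We have
$$
\lim_{A\to\infty}\ \limsup_{n\to\infty}\ \sup_{\mathcal P}\PP\big(|\widehat\theta_n-\theta|>AR_n\big)=0 .
$$
\end{theorem}

\subsection{\textsf{Optimality}}

The next theorem shows that $R_n$ is the minimax rate over $\mathcal P$.

\begin{theorem}
There is $c>0$ such that, for all large $n$ and every estimator $\widetilde\theta_n$ based on $X_1,\dots,X_n$,
$$
\sup_{\mathcal P}\PP\big(|\widetilde\theta_n-\theta|\ge cR_n\big)\ge\frac14 .
$$
With $s_n$ in place of $R_n$, this remains true for the max-stable members of $\mathcal P$ with unit Fr\'echet margins.
\end{theorem}

\begin{corollary}
The rate $n^{-1/2}$ is attainable over $\mathcal P$ if and only if $\rho=\infty$ and
$$
\sum_{h\ge1}\frac1{\log(1/a(h))}<\infty .
$$
\end{corollary}

\begin{corollary}
(i) If $a(h)\asymp\exp(-c h^{\gamma})$ with $c,\gamma>0$, then $w_n\asymp n^{-\rho/(2\rho+1)}$ for $\rho<\infty$, and
$$
n\,s_n^2\asymp\begin{cases}(\log n)^{1/\gamma-1}&\text{if }\gamma<1,\\ \log\log n&\text{if }\gamma=1,\\ 1&\text{if }\gamma>1.\end{cases}
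$$
(ii) If $a(h)\asymp h^{-b}$ with $b>1$, then $s_n\asymp(n\log n)^{-b/(2b+1)}$ and, for $\rho<\infty$,
$$
w_n\asymp\begin{cases}n^{-\rho/(2\rho+1)}&\text{if }b>1+1/\rho,\\ (n/\log n)^{-\rho/(2\rho+1)}&\text{if }b=1+1/\rho,\\ n^{-b\rho/\{(1+b)(1+\rho)\}}&\text{if }b<1+1/\rho.\end{cases}
$$
\end{corollary}

Little is gained by assuming $\beta$-mixing.

\begin{corollary}
Consider the subclass of $\mathcal P$ on which $\beta(h)\le a(h)$ for all $h$. In case (i) of Corollary 2, its minimax rate is $R_n$. In case (ii), it lies between $s_n/\sqrt{\log n}+w_n$ and $R_n$.
\end{corollary}

\noindent{\bf Remarks.}
\begin{itemize}
\item Under geometric mixing, $R_n=o(n^{-1/3})$ exactly when $\rho>1$. For $\rho\le1$ the main new information is the lower bound.
\item The third regime in Corollary 2(ii) is caused by very large clusters that are too rare to be seen in the sample.
\item The logarithm in (\ref{sn}) is the order of the Fisher information for a weak dependence between two extreme value variables. Tawn (1988) observed that this information can be infinite at independence. Proposition 4 gives a bound that holds for any number of weakly dependent pairs at once.
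\end{itemize}

\subsection{\textsf{Choice of the block length}}

The estimator $\widehat\theta_n$ depends on $\mathcal P$. At a logarithmic cost, the rule of Lepski (1990) removes this dependence, apart from an upper bound on $q$. Let $\mathcal G$ be the set of powers of $2$ not exceeding $n/\log^4n$. Let $\widehat r$ be the smallest $r\in\mathcal G$ such that $|\widehat\vartheta_r-\widehat\vartheta_{r'}|\le\sqrt{r'/n}\,\log n$ for all $r'\in\mathcal G$ with $r'\ge r$.

\begin{theorem}
If $\sum_ha(h)^{\rho/(1+\rho)}<\infty$, then for some constant $C$,
$$
\sup_{\mathcal P}\PP\big(|\widehat\vartheta_{\widehat r}-\theta|>C(\log n)^{3/2}R_n\big)\longrightarrow0 .
$$
\end{theorem}

\section{\textsf{EXAMPLES}}

Both conditions and all our estimators are invariant under strictly increasing transformations of the data.

\subsection{\textsf{Max-stable models}}

Here $\rho=\infty$. Dombry and Eyi-Minko (2012) proved that $\beta(h)\le4\sum_{s\le0,\,t\ge h}\{2-V(\{s,t\})\}$. For the max-autoregressive model $X_t=\max\{\phi X_{t-1},(1-\phi)Z_t\}$, with $0<\phi<1$ and i.i.d.\ unit Fr\'echet $Z_t$, we have $2-V(\{0,h\})=\phi^h$, so the mixing is geometric. Theorem 2 gives the rate $(\log\log n/n)^{1/2}$ without using the form of the model.

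\subsection{\textsf{Random repetitions and Pareto moving maxima}}

Suppose that $X_t=X_{t-1}$ with probability $\phi<1$ and that otherwise $X_t$ is a new draw from $F$. Then $\beta(h)\le\phi^h$ and
$$
H_I(z)=1-\frac1z\sum_g\log\{\phi^g+(1-\phi^g)e^{-z}\},
$$
where $g$ runs over the gaps between consecutive points of $I$. The function $z^{-1}\log\{p+(1-p)e^{-z}\}$ is smooth in $(p,z)\in[0,1]\times[0,1/2]$. Hence $(C_{SO})$ holds for every finite $\rho$, with a suitable $B$.

The same is true of the $m$-dependent series $X_t=\max_{0\le j\le m}c_jZ_{t-j}$, with $c_j>0$ and i.i.d.\ standard Pareto $Z_t$. Indeed, $z=-\sum_j\log(1-c_j/u_z)$ defines $1/u_z$ as a smooth function of $z\geq0$, and $H_I(z)$ is a sum of at most $(m+1)|I|$ terms $-z^{-1}\log(1-c_j/u_z)$. In both models we obtain the rate $n^{-1/2+\delta}$ for any $\delta>0$.

\subsection{\textsf{Other geometrically mixing models}}

For $\rho<1$, condition $(C_{SO})$ follows from the usual second order condition of multivariate extreme value theory, provided that its constant grows polynomially with the time span.

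\begin{proposition}
Assume that $\alpha(h)$ decays geometrically. Assume also that there are $B',\rho'>0$ and numbers $V(J)$ such that, for all finite $J$ and all $u$ with $v=1-F(u)>0$,
$$
\Big|v^{-1}\PP\big(\max_{t\in J}X_t>u\big)-V(J)\Big|\le B'(1+\operatorname{diam}J)^{B'}v^{\rho'} .
$$
Then, for every $\rho<\min(\rho',1)$, $(C_{SO})$ holds with some $B$.
\end{proposition}

\section{\textsf{CONCLUSION}}

We have found the minimax rate for the extremal index for every mixing bound satisfying (\ref{env}) and every order $\rho$. Signed mixtures over block lengths and thresholds remove the bias that confines block estimators to $n^{-1/3}$, and a kernel that is uniform on the logarithmic scale supplies the exact logarithmic factors.

The results are asymptotic. The constants $\kappa$ and $t_0$ are chosen for the proof and not for practical use, and we have not carried out a numerical study. We leave open the limiting distribution of $\widehat\theta_n$, the exact cost of adaptation, the case $b\le1$, and the logarithmic gap in Corollary 3 under polynomial $\beta$-mixing.

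\section*{\textsf{APPENDIX: PROOFS}}

We use repeatedly that two variables bounded by $1$ and separated by a lag $h$ have covariance at most $4\alpha(h)$ in absolute value. We also use the following consequences of (\ref{env}):
$$
\sum_{j\ge1}a(jr)\lesssim a(r),\qquad\sum_{h\ge r}a(h)\lesssim r\,a(r),\qquad 1+\log r\lesssim L_r .
$$
We begin with the properties of the class $\mathcal P$.

\begin{proposition}
Every law in $\mathcal P$ satisfies the following.
\begin{enumerate}
\item[(i)] The limit $\theta=\lim V(r)/r$ exists, it is the extremal index, and (\ref{barrier}) holds.
\item[(ii)] $\theta\le\vartheta_{2r}\le\vartheta_r\le1$ and $\vartheta_r-\theta\lesssim a(r)+r^{-\rho}$.
\item[(iii)] If $z\le\min\{1/4,\,2a(h)^{1/(1+\rho)}\}$, then $|\Cov(\ind\{X_0>u_z\},\ind\{X_h>u_z\})|\lesssim z\,a(h)^{\rho/(1+\rho)}$.
\item[(iv)] $\theta\ge\theta_*$, where $\theta_*>0$ depends only on $a$, $\rho$ and $B$.
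\end{enumerate}
\end{proposition}

\noindent{\bf Proof of Proposition 2.} By $(C_{SO})$, $V(I)=\lim_{z\to0}\PP(\max_IX_t>u_z)/z$. Hence
$$
V(h+1)-V(h)=\lim_{z\to0}z^{-1}\PP(X_0>u_z,\ X_1\le u_z,\dots,X_h\le u_z)
$$
is nonnegative and nonincreasing in $h$, and equals $1$ for $h=0$. Call its limit $\theta$. This gives $V(r)/r\to\theta$, inequality (\ref{barrier}) and the first part of (ii). If $nz\to\tau<1/2$, then $zH_n(z)\to\theta\tau$ by $(C_{SO})$. Under strong mixing, the limit $e^{-\theta\tau}$ for one $\tau>0$ implies the same limit for all $\tau$ (Leadbetter, 1983). This proves (i).

Let $I$ and $J$ have $r$ elements each, with $\min J-\max I\ge h$, and put $\Pi=P_I+P_J-P_{I\cup J}$. For $z\le1/(4r)$, the probability of no exceedance of $u_z$ on $I\cup J$ is at least $1/2$, and so is the product of the corresponding probabilities for $I$ and $J$. These two numbers differ by at most $a(h)$. Therefore $|\Pi(z)|\le2a(h)/z+4Brz^\rho$. For polynomials of degree at most $q$, the supremum norms on $[z_0/2,z_0]$ and $[0,8z_0]$ are equivalent, uniformly in $z_0$. Thus
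\begin{equation}\label{Pi}
\sup_{0\le z\le8z_0}|\Pi(z)|\lesssim a(h)/z_0+rz_0^\rho,\qquad 0<z_0\le1/(4r).
\end{equation}

Take for $I$ and $J$ two intervals of length $r$ with $mr$ integers between them, $m\in\{1,2\}$. The number $\delta_m=2V((m+1)r)-V(mr)-V((m+2)r)$ is the limit of $z^{-1}$ times the probability of exceedances in $I$ and in $J$ with none in between. Dropping the last requirement gives $0\le\delta_m\le\Pi(0)$. By (\ref{Pi}) with $h=r$ and $z_0=1/(4r)$,
$$
\vartheta_r-\vartheta_{2r}=(\delta_1+\delta_2/2)/r\lesssim a(r)+r^{-\rho}.
$$
Summing over $r,2r,4r,\dots$ proves (ii).

Next take $I=\{0\}$, $J=\{h\}$ and $z_0=a(h)^{1/(1+\rho)}/4$. The right side of (\ref{Pi}) is then of order $a(h)^{\rho/(1+\rho)}$. The covariance in (iii) equals $e^{-zH_{\{0,h\}}(z)}-e^{-2z}$, which is at most $z\{|\Pi(z)|+4Bz^\rho\}$ in absolute value. This proves (iii), and also $2-V(\{0,h\})\lesssim a(h)^{\rho/(1+\rho)}$.

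For (iv), choose $r$ such that $\vartheta_r-\theta\le1/4$ throughout $\mathcal P$. The subsampled series $(X_{\ell t})$ belongs to $\mathcal P$; we mark its parameters with a prime. By Bonferroni's inequality, $V'(2r)\ge2r-O(r^2a(\ell)^{\rho/(1+\rho)})$. Since $V'(r)\le r$, a fixed large $\ell$ gives $\vartheta_r'\ge1/2$ and hence $\theta'\ge1/4$. Finally $V'(k)\le V(\ell k)$ for all $k$, so $\theta\ge1/(4\ell)$. $\blacksquare$

\medskip\noindent{\bf Proof of Theorem 1.} Let $z=1/(8r)$, and let $m$ be the first index with $a(m)<z^{1+\rho}$. For $x\le2z$, Proposition 2(iii) and $(C_M)$ give
$$
n\Var F_n(u_x)\lesssim z+z\sum_{h<m}a(h)^{\rho/(1+\rho)}+\sum_{h\ge m}a(h)\lesssim zT(z).
$$
Here the last sum is $O(mz^{1+\rho})$ and $mz^\rho\le T(z)$; it is absent if $\rho=\infty$. Thus $\Var F_n(u_x)\lesssim z^2\sigma_r^2$. By Chebyshev's inequality, $\widehat u_i$ lies between the two levels $u_{x_i(1\pm A\sigma_r)}$ with probability $1-O(A^{-2})$.

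At each of these deterministic levels, $\widehat p_{r,k}$ has variance $O(1/N)=O(\sigma_r^2)$. Moreover $\widehat p_{r,k}$ is monotone, and $x\mapsto p_{kr}(u_x)$ is Lipschitz with constant $kr$. So, with probability $1-O(A^{-2})$,
$$
|\widehat p_{r,k}(\widehat u_i)-p_{kr}(u_{x_i})|\lesssim A\sigma_r,\qquad k=1,2,\quad 0\le i\le q .
$$
We have $p_{kr}(u_{x_i})\ge3/4$ and $rx_i\asymp1$. For $c$ small, $(C_{SO})$ and (\ref{weights}) then yield
$$
\widehat\vartheta_r=\sum_i\Delta_i\frac{H_{2r}(x_i)-H_r(x_i)}r+O(A\sigma_r)=\vartheta_r+O(r^{-\rho}+A\sigma_r).
$$
Proposition 2(ii) completes the proof. $\blacksquare$

\medskip
For Theorem 2 we may take $b\le2$, since (\ref{env}) stays true when $b$ is decreased. Put
\begin{equation}\label{constants}
\nu=\frac{b-1}8,\qquad\varepsilon=\frac\nu4\Big(1-\frac1b\Big),\qquad\kappa=\frac\varepsilon8,\qquad t_0=\frac{\theta_*}{64}.
\end{equation}
Fix $r$. Since $p_r$ is continuous, the variables $Y_i=-\log p_r(M_i)$ are standard exponential. For $k=1,2,4$ let $Y_{i,k}=\min(Y_i,\dots,Y_{i+k-1})$ and
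$$
\pi_k(t)=\PP(Y_{1,k}\ge t),\qquad\widehat\pi_k(t)=\frac1N\sum_{i=1}^N\ind\{Y_{i,k}\ge t\},\qquad D_k=\widehat\pi_k-\pi_k .
$$
The function $\pi_k$ is Lipschitz with constant $k$. We write $\pi$, $\widehat\pi$, $D$ for the corresponding vectors. The next proposition deals with the randomness of the thresholds. Its symmetrization argument is taken from Rio (2017, Chapter 7).

\begin{proposition}
Uniformly in $r$ and over $\mathcal P$, with probability $1-O(N^{-\nu/2})$,
$$
\sup_{t\in[0,1]}|D(t)|\lesssim N^{-1/3},\qquad\sup_{t,t'\in[0,1],\ |t-t'|\le N^{-1/4}}|D(t)-D(t')|\lesssim N^{-1/2-\varepsilon}\log N .
$$
\end{proposition}

\noindent{\bf Proof of Proposition 3.} We use the Fuk--Nagaev inequality of Rio (2017, Theorem 6.2) for bounded variables. Let $\xi_1,\dots,\xi_N$ be centered, with $|\xi_i|\le1$, strong mixing coefficients $\alpha_\xi$, and $s^2=\sum_{i,j}|\Cov(\xi_i,\xi_j)|$. Then, for $y\ge m\ge1$,
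\begin{equation}\label{FN}
\PP\Big(\Big|\sum_i\xi_i\Big|\ge4y\Big)\le4\Big(1+\frac{y^2}{ms^2}\Big)^{-m/2}+\frac{8N}y\,\alpha_\xi(\lfloor y/m\rfloor).
\end{equation}
The sequence $(Y_{i,k})_i$ has mixing coefficients $O(h^{-b})$, uniformly in $r$. For an interval $J$, let $D_k(J)$ be its empirical probability minus its true probability.

Split $[0,1)$ into dyadic intervals $G$ of length $\asymp N^{-\nu}$. Fix $G$ and a dyadic length between $1/N$ and $N^{-1/4}$, and let $J$ run over the dyadic subintervals of $G$ of that length. For independent random signs $\eta_J$, the inequality $|\sum_J\eta_JD_k(J)|\ge\max_J|D_k(J)|$ has conditional probability at least $1/2$ given the data.

Now condition on the signs and apply (\ref{FN}) to the centered versions of $\frac12\sum_J\eta_J\ind\{Y_{i,k}\in J\}$. Here
$$
s^2\lesssim N\sum_{h\ge1}\min(N^{-\nu},h^{-b})\lesssim N^{1-4\varepsilon}.
$$
With $y=N^{1/2-\varepsilon}/8$ and $m=\lceil1/\varepsilon\rceil$ we obtain
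$$
\PP\big(\max_J|D_k(J)|\ge N^{-1/2-\varepsilon}\big)\lesssim N^{-1}+N^{1-(1+b)(1/2-\varepsilon)}\lesssim N^{-3\nu}.
$$
Take a union bound over the $O(N^\nu)$ intervals $G$ and the $O(\log N)$ lengths. An interval of length at most $N^{-1/4}$ is a union of $O(\log N)$ intervals $J$ and at most two end pieces. Each end piece lies in an interval $J$ of the smallest length and contributes at most $|D_k(J)|+O(1/N)$. This proves the second bound.

Since $\Var D_k(t)\lesssim1/N$, Chebyshev's inequality gives $|D|\le N^{-1/3}$ on a grid of mesh $N^{-1/4}$ with probability $1-O(N^{-1/12})$. Together with the second bound, this proves the first. $\blacksquare$

\medskip\noindent{\bf Proof of Theorem 2.} All bounds below are uniform over $\mathcal P$. By (\ref{sn}), $a(r_n)\ge s_n\gtrsim n^{-1/2}$. Hence
\begin{equation}\label{rn}
r_n\lesssim\sqrt n,\qquad a(r_n+1)\lesssim s_n,\qquad\frac{r_n}{n\log n}\lesssim s_n^2\le\frac{r_n}n .
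\end{equation}
Put $\tau_r^2=r/(nL_r)$. As $L_h$ is nondecreasing, $r/L_r\le2\sum_{r/2<h\le r}1/L_h$, and so $\sum_{r\in\mathcal R}\tau_r^2\le2s_n^2$. For $r\in\mathcal R$ we have $N\gtrsim\sqrt n$. On the support of $K_r$,
\begin{equation}\label{support}
|K_r(t)|\lesssim\frac1{tL_r},\qquad a(r)\lesssim t^2,\qquad N^{-\varepsilon/4}\lesssim t\le t_0a(r)^\kappa .
\end{equation}
With probability tending to one, the bounds of Proposition 3 hold for all $r\in\mathcal R$. The expansions below are made on this event.

\smallskip\noindent{\bf The bias.} Let $0<t\le2t_0$, and choose $z$ with $zH_r(z)=t$. Either $\rho=\infty$, or $r\ge r_0\to\infty$. In both cases $(C_{SO})$ shows that, for $n$ large, $H_r/r$ and $(H_{2r}-H_r)/r$ lie in $[\theta_*/2,2]$ on $(0,1/(8r)]$. Since $zH_r(z)$ is nondecreasing, it follows that $z\le1/(8r)$, that $z\asymp t/r$, and that
$$
d_r(t):=\log\frac{\pi_1(t)}{\pi_2(t)}=z\{H_{2r}(z)-H_r(z)\}\asymp t .
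$$
Moreover
$$
\Phi(\pi(t))=\frac{P_{4r}(z)-P_{2r}(z)}{2\{P_{2r}(z)-P_r(z)\}}+O(z^\rho),\qquad\frac tr=z\,\frac{P_r(z)}r+O(z^{1+\rho}).
$$
The polynomials $P_{kr}/r$ have bounded coefficients, and $P_r(0)/r\ge\theta_*$. So $z\mapsto zP_r(z)/r$ has, near $0$, an inverse whose first $q+1$ derivatives are uniformly bounded. Taylor's formula gives
\begin{equation}\label{Psi}
\Phi(\pi(t))=\Psi_r(t/r)+O(r^{-\rho}),
\end{equation}
where $\Psi_r$ is a polynomial of degree at most $q$ with bounded coefficients and $\Psi_r(0)=\lambda_r$. The moment conditions on $K_r$ imply $\int\Psi_r(t/r)K_r(t)\,dt=\lambda_r$. By Proposition 2, $\theta_*\le\lambda_r\le1$ and $1-\lambda_r\lesssim a(r)+r^{-\rho}$.

\smallskip\noindent{\bf Linearization.} Let $t$ be in the support of $K_r$ and put $\tilde t=-\log p_r(Q_r(t))$. Almost surely, $\widehat p_{r,k}(Q_r(t))=\widehat\pi_k(\tilde t)$ and $\widehat\pi_1(\tilde t)\ge e^{-t}\ge\widehat\pi_1(\tilde t+)$. As $\pi_1(t)=e^{-t}$, Proposition 3 gives first $|\tilde t-t|\lesssim N^{-1/3}$ and then
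$$
|\tilde t-t|\lesssim|D(t)|+N^{-1/2-\varepsilon}\log N .
$$
Within distance $O(N^{-1/3})=o(t)$ of $\pi(t)$, the first and second derivatives of $\Phi$ are $O(t^{-1})$ and $O(t^{-2})$. Therefore
$$
\Phi(\widehat\pi(\tilde t))=\Phi(\pi(\tilde t))+\nabla\Phi(\pi(t))\cdot D(t)+O\big(t^{-1}N^{-1/2-\varepsilon}\log N+t^{-2}N^{-2/3}\big).
$$
By (\ref{support}), the remainder is $O(N^{-(1+\varepsilon)/2})$. By (\ref{Psi}), $\Phi(\pi(\tilde t))=\Psi_r(t/r)+O(|\tilde t-t|+r^{-\rho})$.

Write $\varphi=\Phi(\pi(t))$. Then $\varphi=1+O(t+r^{-\rho})$, $\pi_k(t)=1+O(t)$ and $|D(t)|\lesssim t$. Omitting the argument $t$,
\begin{align*}
\nabla\Phi(\pi)\cdot D&=-\frac1{2d_r}\Big\{\frac{2\varphi D_1}{\pi_1}-\frac{(1+2\varphi)D_2}{\pi_2}+\frac{D_4}{\pi_4}\Big\}\\
&=-\frac{2D_1-3D_2+D_4}{2d_r}+O(|D|+r^{-\rho}).
\end{align*}
With $e_i=\ind\{Y_i\ge t\}$, define
$$
Z_{r,i}(t)=2(1-e_i)e_{i+1}(1-e_{i+2})+(1-e_i)e_{i+1}e_{i+2}(1-e_{i+3}),
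$$
and let $\overline Z_r(t)=N^{-1}\sum_{i\le N}\{Z_{r,i}(t)-\EE Z_{r,i}(t)\}$. On expanding the products, the terms with three factors $e_j$ cancel up to boundary terms, and we find $2D_1-3D_2+D_4=\overline Z_r+O(1/N)$. Integration against $K_r$ now gives
\begin{equation}\label{expansion}
\widehat\lambda_r(K_r)-\lambda_r=-W_r+O\big(U_r+r^{-\rho}+N^{-(1+\varepsilon)/2}\big),
\end{equation}
where
$$
W_r=\int\frac{\overline Z_r(t)}{2d_r(t)}K_r(t)\,dt,\qquad U_r=\int|D(t)|\,|K_r(t)|\,dt .
$$

\smallskip\noindent{\bf The remainders.} On the support of $K_r$, $N\,\EE|D(t)|^2\lesssim t+\sum_ja(jr)\lesssim t$. Hence
$$
\EE U_r\lesssim\sqrt{r/n}\;a(r)^{\kappa/2}=\tau_r\sqrt{L_r}\,a(r)^{\kappa/2}\lesssim s_n\,a(r)^{\kappa/4},
$$
and $\sum_{\mathcal R}\EE U_r\lesssim s_n$. Also $\sum_{\mathcal R}r^{-\rho}\lesssim w_n$, and $\sum_{\mathcal R}N^{-(1+\varepsilon)/2}\lesssim s_n$ by (\ref{rn}).

\smallskip\noindent{\bf The terms $W_r$.} If $Z_{r,i}(t)\ne0$, two blocks at distance at least $r$ both contain an exceedance. So $\EE Z_{r,i}(t)\le3\{t^2+a(r)\}\lesssim t^2$.

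Let $r\le r'$ be in $\mathcal R$, and let $t,t'$ be in the supports of $K_r,K_{r'}$. Fix $i'$. There are $O(r'/r)$ indices $i$ for which the time windows of $Z_{r,i}(t)$ and $Z_{r',i'}(t')$ are within distance $r'$, and each gives a covariance $O(\min(t,t')^2)$. For each $j\ge1$ there are $O(r'/r)$ indices at distance between $jr'$ and $(j+1)r'$, and each gives $O(a(jr'))$. Since $a(r')\lesssim\min(t,t')^2$, we get
$$
|\Cov(\overline Z_r(t),\overline Z_{r'}(t'))|\lesssim\frac{r'}n\min(t,t')^2 .
$$
Consequently
\begin{equation}\label{cov}
|\Cov(W_r,W_{r'})|\lesssim\frac{r'}n\iint e^{-|\log t-\log t'|}\,|K_r(t)K_{r'}(t')|\,dt\,dt' .
\end{equation}
For $r=r'$, this and (\ref{support}) give $\Var W_r\lesssim\tau_r^2$. Now fix $r'$ and consider the values $r<r'$.
\begin{itemize}
\item If $L_{r'}<4L_r$, then $|\Cov(W_r,W_{r'})|\lesssim\tau_r\tau_{r'}\le2\sqrt{r/r'}\,\tau_{r'}^2$. These terms sum to $O(\tau_{r'}^2)$.
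\item If $L_{r'}\ge4L_r$, then $t'/t\lesssim a(r')^{\kappa/2}$ on the supports, so (\ref{cov}) is $O((r'/n)\,a(r')^{\kappa/2})$. There are $O(L_{r'})$ such terms, and they also sum to $O(\tau_{r'}^2)$.
\end{itemize}
Hence $\sum_{r,r'\in\mathcal R}|\Cov(W_r,W_{r'})|\lesssim s_n^2$.

\smallskip\noindent{\bf End of the proof.} Let $\zeta_r=\widehat\lambda_r(K_r)/\lambda_r-1$. By (\ref{expansion}) and the last two steps, $\sum\zeta_r=O_\PP(R_n)$ and $\sum\zeta_r^2=O_\PP(R_n^2)$. As $R_n\to0$, it follows that $\prod(1+\zeta_r)=1+O_\PP(R_n)$.

By (\ref{wn}), $\sigma_{r_0}\lesssim w_n$ if $\rho<\infty$, while $\sigma_{r_0}\lesssim n^{-1/2}$ if $\rho=\infty$. The last display in the proof of Theorem 1 thus gives $\widehat\vartheta_{r_0}=\vartheta_{r_0}+O_\PP(R_n)$. Finally, $\vartheta_{r_0}\prod_{\mathcal R}\lambda_r=\vartheta_R$ for some $R\ge\max(r_0,r_n+1)$, and $\vartheta_R-\theta\lesssim R_n$ by Proposition 2(ii) and (\ref{rn}). $\blacksquare$

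\medskip
For the lower bound we construct max-stable series whose clusters have at most two points. Let
$$
\psi(x,y)=(2xy)^{-1/2}\,\ind\{1/2<y/x<2\},\qquad x,y>0 .
$$
This function is symmetric and homogeneous of degree $-1$, with $\int\psi(x,y)\,dy=1$ and $\psi_0:=\int_0^1\!\int_0^1\psi>0$.

Let $I\subset\mathbb Z$, and let $\omega=(\omega_{st})_{s\ne t\in I}$ be symmetric and nonnegative, with $\mu_s:=1-\sum_t\omega_{st}\ge1/2$. Take independent Poisson processes of two kinds. For each $s$, \emph{single points} $x>0$ have intensity $\mu_s\,dx$ and put a mark $x$ at $s$. For each $s<t$, \emph{pairs} $(x,y)$ have intensity $\omega_{st}\psi(x,y)\,dx\,dy$ and put a mark $x$ at $s$ and a mark $y$ at $t$. Let $1/X_s$ be the smallest mark at $s$, and let $\mathbb Q_\omega$ be the law of $(X_s)_{s\in I}$.

By homogeneity, $\mathbb Q_\omega$ is max-stable with unit Fr\'echet margins, and $V(J)=|J|-\psi_0\sum_{s<t\in J}\omega_{st}$. Its restriction to a subset of $I$ is obtained by restricting $\omega$. When $I=\mathbb Z$ and $\omega_{st}=\omega_{|s-t|}$ with $\sum_h\omega_h\le1/4$, the series is stationary and
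\begin{equation}\label{thetaomega}
\lim_{r\to\infty}V(r)/r=1-\psi_0\sum_h\omega_h .
\end{equation}

\begin{proposition}
(i) If $I$ is finite and $\omega\le\omega'$ are two arrays as above, the total variation distance satisfies
$$
\|\mathbb Q_{\omega'}-\mathbb Q_\omega\|_{TV}^2\lesssim\sum_{s<t}(\omega'_{st}-\omega_{st})^2\log(e/\omega'_{st}).
$$
(ii) In the stationary case, $\alpha(h)\le\sum_{j\ge h}\omega_j$ and $\beta(h)^2\lesssim\sum_{j\ge h}j\,\omega_j^2\log(e/\omega_j)$.

The constants are absolute, and terms with a zero weight are omitted.
\end{proposition}

\noindent{\bf Proof of Proposition 4.} For a Poisson process with $\sigma$-finite intensity $\Lambda$, let $\mathsf D_vf$ be the change in a functional $f$ when a point $v$ is added. Put $f_j(v_1,\dots,v_j)=\EE\,\mathsf D_{v_1}\cdots\mathsf D_{v_j}f$. For square integrable $f$ and $g$, Last and Penrose (2011) proved that
\begin{equation}\label{Fock}
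\Cov(f,g)=\sum_{j\ge1}\frac1{j!}\int f_jg_j\,d\Lambda^{j}.
\end{equation}
Also, if $f$ is bounded and a finite intensity $\Lambda_\tau$ depends linearly on $\tau$, differentiating the Poisson series gives $\frac{d}{d\tau}\EE_\tau f=\int f_1\,d\dot\Lambda_\tau$.

(i) Put $\eta=\omega'-\omega$ and $\omega^\tau=\omega+\tau\eta$ for $0<\tau\le1$. It suffices to consider $f\in[0,1]$ that depends only on the variables $\min(1/X_s,A)$ for some finite $A$, since these functions determine the total variation distance. Only a set of finite intensity is then relevant.

Under $\omega^\tau$, let $\phi_s(x)$ be the value of $f_1$ at a single point $x$ at $s$, and let $\phi_{st}(x,y)$ be the value of $f_2$ at two single points at $s$ and $t$. Adding a pair has the same effect as adding these two single points. So $f_1$ at a pair equals $\phi_s(x)+\phi_t(y)+\phi_{st}(x,y)$. The first two terms are compensated by the decrease in $\mu_s$ and $\mu_t$, and hence
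\begin{equation}\label{derivative}
\frac d{d\tau}\EE_\tau f=\sum_{s<t}\eta_{st}\iint\psi\,\phi_{st}.
\end{equation}
The term $j=1$ of (\ref{Fock}) gives
$$
\sum_s\mu_s\int\phi_s^2+\sum_{s<t}\omega^\tau_{st}\iint\psi\,(\phi_s+\phi_t+\phi_{st})^2\le\Var f\le1 .
$$
Since $\sum_t\omega^\tau_{st}\le\mu_s$, we deduce that
\begin{equation}\label{b1}
\sum_{s<t}\omega^\tau_{st}\iint\psi\,\phi_{st}^2\le3 .
\end{equation}

For a second bound, let $\xi_s$ be the smallest single point at $s$. These variables are independent exponentials with rates $\mu_s$, independent of the pairs. For bounded $g$, put $J_s(g)=g(\xi_s)-\mu_s\int_0^{\xi_s}g$. Direct integration shows that $\EE J_s(g)=0$, that $\EE J_s(g)^2=\mu_s\int g(x)^2e^{-\mu_sx}dx$, and that for bounded $G$
$$
\EE\{G(\xi_s)J_s(g)\}=\mu_s\int g(x)\,\EE\{G(\xi_s\wedge x)-G(\xi_s)\}\,dx .
$$
Consequently $\EE\{fJ_s(g)J_t(g')\}=\mu_s\mu_t\iint g(x)g'(y)\phi_{st}(x,y)\,dx\,dy$. The products $J_s(g)J_t(g')$ are orthogonal for different sets $\{s,t\}$. Bessel's inequality therefore gives
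\begin{equation}\label{b2}
\sum_{s<t}\mu_s\mu_t\iint\phi_{st}(x,y)^2e^{\mu_sx+\mu_ty}\,dx\,dy\le1 .
\end{equation}
By (\ref{b1}), (\ref{b2}) and the Cauchy--Schwarz inequality, the square of (\ref{derivative}) is at most a constant times
$$
\sum_{s<t}\eta_{st}^2\iint\frac{\psi(x,y)^2\,dx\,dy}{\omega^\tau_{st}\psi(x,y)+e^{(x+y)/2}}
\lesssim\sum_{s<t}\eta_{st}^2\int_0^\infty\frac{dx}{\omega_{st}^\tau+xe^{x/2}}
\lesssim\sum_{s<t}\eta_{st}^2\log\frac e{\omega^\tau_{st}} .
$$
As $\omega^\tau\ge\tau\omega'$, we have $\log(e/\omega^\tau_{st})\le\log(e/\tau)\log(e/\omega'_{st})$. Integration in $\tau$ proves (i).

(ii) Let $f$ and $g$ be indicators of events determined by $(X_s)_{s\le0}$ and $(X_t)_{t\ge h}$, and put $\delta=\sum_{j\ge h}\omega_j$. In (\ref{Fock}), $f_jg_j$ vanishes unless every argument is a pair that joins some $s\le0$ to some $t\ge h$. For such arguments, $f_j$ depends only on the left marks and agrees with its value at the corresponding single points. The same holds for $g_j$ and the right marks. Each marginal of the intensity of these pairs is at most $2\delta$ times the intensity of the single points. The Cauchy--Schwarz inequality and (\ref{Fock}) give
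$$
|\Cov(f,g)|\le\sum_{j\ge1}\frac{(2\delta)^j}{j!}\|f_j\|_{L^2(\Lambda^j)}\|g_j\|_{L^2(\Lambda^j)}\le2\delta\sqrt{\Var f\,\Var g}\le\delta .
$$
For $\beta(h)$, apply (i) to finite subsets of $\{s\le0\}\cup\{t\ge h\}$. Setting the weights between the two parts to zero gives the product of their laws, and at most $j$ of these weights have lag $j$. $\blacksquare$

\medskip\noindent{\bf Proof of Theorem 3.} Suppose that two members of $\mathcal P$ give laws of $(X_1,\dots,X_n)$ within total variation distance $1/2$. Under one of them, any estimator errs by at least half the difference of their extremal indices with probability at least $1/4$. We construct two such members for each of $s_n$ and $w_n$. Throughout, $\delta>0$ is a small constant, and hidden constants do not depend on it.

\smallskip\noindent{\bf The term $s_n$.} Let $S=\sum_{h\le r_n}1/L_h=ns_n^2$, and set
$$
\omega_h=\frac{\delta a(h)}{h^2},\qquad\omega_h'=\omega_h+\frac{\delta s_n}{SL_h}\ind\{h\le r_n\}.
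$$
Since $s_n\le a(r_n)$, we have $\sum_{j\ge h}\omega_j'\le3\delta a(h)$. By Proposition 4(ii), both series belong to $\mathcal P$ when $\delta\le1/3$. By (\ref{thetaomega}), their extremal indices differ by $\psi_0\delta s_n$. Moreover $\log(e/\omega_h')\lesssim L_h\log(e/\delta)$. By Proposition 4(i), the squared total variation distance is at most a constant times
$$
n\sum_{h\le r_n}\frac{\delta^2s_n^2}{S^2L_h}\log(e/\delta)=\delta^2\log(e/\delta).
$$
It is therefore below $1/4$ for $\delta$ small.

\smallskip\noindent{\bf The term $w_n$.} Let $\rho<\infty$. In this part $\ell$ runs over $2,4,8,\dots$, and $y_\ell=a(\ell-1)^{1/(1+\rho)}$. Each time point receives single marks from a Poisson process of unit rate. Independently, each interval of $\ell$ consecutive integers receives marks from a Poisson process of intensity $m_\ell(x)\,dx/\ell$, and such a mark is put at every point of the interval. Again $1/X_t$ is the smallest mark at $t$.

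Let $z_*=z_n/2$ and $T_*=\sum_{\ell:\,y_\ell\ge z_*}\ell\,y_\ell^\rho$. Grouping the indices $\ell-1\le h<2\ell-1$ shows that $T_*\ge T(z_*)-1$. Also $T_*\ge2y_2^\rho$ for $n$ large. Hence, by (\ref{wn}), $T_*\gtrsim T(z_*)\ge nz_*^{1+2\rho}$. The two hypotheses are
$$
m_\ell(x)=\delta y_\ell^\rho\,\ind\{x\le y_\ell\},\qquad m_\ell'(x)=m_\ell(x)\Big(1+\frac{\ell z_*^\rho}{T_*}\ind\{x\le z_*\le y_\ell\}\Big).
$$
Note that $m_\ell'\le2m_\ell$, because $T_*\ge\ell z_*^\rho$ whenever $y_\ell\ge z_*$. Under both hypotheses the series is stationary with continuous margins.

The past up to time $0$ and the future from time $h$ become independent if we delete the marks of all intervals that meet both. The expected number of these marks is at most $\sum_{\ell>h}\int m_\ell'\le2\delta\sum_{\ell>h}a(\ell-1)\lesssim\delta a(h)$. Hence $\beta(h)\le a(h)$ for $\delta$ small.

To check $(C_{SO})$, let $\overline m_\ell(x)$ be the average over $(0,x)$ of $m_\ell$ or of $m'_\ell$. Let $N_\ell(I)\le\ell|I|$ be the number of intervals of length $\ell$ that meet $I$. The level $1/x$ corresponds to $z=x\{1+\sum_\ell\overline m_\ell(x)\}\ge x$, and
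$$
H_I(z)=\frac{|I|+\sum_\ell\overline m_\ell(x)N_\ell(I)/\ell}{1+\sum_\ell\overline m_\ell(x)} .
$$
The partial derivatives of this ratio with respect to the $\overline m_\ell$ are bounded by $|I|$. By (\ref{env}),
$$
\sum_\ell|\overline m_\ell(x)-\overline m_\ell(0)|\le\delta\sum_{\ell:\,y_\ell<x}y_\ell^\rho+\delta z_*^\rho\,\ind\{x>z_*\}\lesssim\delta x^\rho .
$$
So $(C_{SO})$ holds with constant polynomials $P_I$ when $\delta$ is small.

The extremal index is $\{1+\sum\overline m_\ell(0)/\ell\}/\{1+\sum\overline m_\ell(0)\}$. For $\delta$ small, $\sum\overline m_\ell(0)\le1/3$, and each partial derivative of this expression is at most $-3/16$. Since $\sum_\ell\{m'_\ell(0)-m_\ell(0)\}=\delta z_*^\rho$, the two extremal indices differ by at least $3\delta z_*^\rho/16\asymp\delta w_n$.

Finally, if $y_\ell\ge z_*$ then $a(\ell-1)\gtrsim1/n$, so $\ell\lesssim n$ and $O(n)$ intervals of length $\ell$ meet the sample. The Kullback--Leibler divergence between the two families of Poisson processes that determine the sample is at most a constant times
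$$
\sum_\ell\frac n\ell\int\frac{(m_\ell'-m_\ell)^2}{m_\ell}=\frac{\delta\,nz_*^{1+2\rho}}{T_*}\lesssim\delta .
$$
Pinsker's inequality completes the proof. $\blacksquare$

\medskip\noindent{\bf Proof of Corollary 1.} If $\rho<\infty$, then $T\ge1$ gives $w_n\ge n^{-\rho/(2\rho+1)}$. If $\rho=\infty$, then $nR_n^2=\sum_{h\le r_n}1/L_h$, and $r_n\to\infty$. $\blacksquare$

\medskip\noindent{\bf Proof of Corollary 2.} In case (i), $L_h\asymp h^\gamma$, $r_n\asymp(\log n)^{1/\gamma}$ and $T$ is bounded. In case (ii), $\sum_{h\le r}1/L_h\asymp r/\log r$, so $r_n\asymp(n\log n)^{1/(2b+1)}$. In the three regimes, $T(z)$ is of order $1$, $\log(1/z)$ and $z^{\rho-(1+\rho)/b}$ as $z\to0$. Substitution in (\ref{sn}) and (\ref{wn}) gives the result. $\blacksquare$

\medskip\noindent{\bf Proof of Corollary 3.} The upper bound is Theorem 2. The two series used for $w_n$ satisfy $\beta(h)\le a(h)$, so only the term $s_n$ needs attention.

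In case (i), repeat the construction for $s_n$ with $a^4$ in place of $a$, which does not change the order of $s_n$. Then $\omega_j'\le3\delta a(j)^4$, and Proposition 4(ii) gives $\beta(h)^2\lesssim\delta\sum_{j\ge h}j\,a(j)^4\lesssim\delta a(h)^2$ for both series.

In case (ii), take $\omega=0$ and $\omega_h'=\delta s_n\ind\{h\le r_n\}/(r_n\sqrt{\log n})$. By Proposition 4 and (\ref{rn}), the squared total variation distance is $O(\delta^2ns_n^2/r_n)=O(\delta^2)$. Also $\beta(h)\lesssim\delta s_n\le\delta a(h)$ for $h\le r_n$, and $\beta(h)=0$ for $h>r_n$. The extremal indices differ by $\psi_0\delta s_n/\sqrt{\log n}$. $\blacksquare$

\medskip\noindent{\bf Proof of Theorem 4.} Here $T$ is bounded, so $\sigma_r\asymp\sqrt{r/n}$. Let $r^*$ be the smallest power of $2$ with $a(r)+r^{-\rho}\le\sqrt{r/n}$. By (\ref{rn}), $r^*\lesssim r_n+n^{1/(2\rho+1)}$. Hence $r^*\in\mathcal G$ for $n$ large, and $\sqrt{r^*/n}\lesssim R_n\sqrt{\log n}$.

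Apply Theorem 1 with $A=(\log n)^{3/4}$ and take a union bound over $\mathcal G$. With probability tending to one, $|\widehat\vartheta_r-\theta|\le\frac12\sqrt{r/n}\,\log n$ for all $r\in\mathcal G$ with $r\ge r^*$. On this event $\widehat r\le r^*$, and the definition of $\widehat r$ gives $|\widehat\vartheta_{\widehat r}-\theta|\le\frac32\sqrt{r^*/n}\,\log n$. $\blacksquare$

\medskip\noindent{\bf Proof of Proposition 1.} Constants here depend on those in the statement. For every $v\in(0,1)$,
$$
\chi(h):=2-V(\{0,h\})\le v+\alpha(h)/v+B'(1+h)^{B'}v^{\rho'},
$$
so $\chi(h)$ decays geometrically. Let $|I|z\le1/2$, $u=u_z$ and $v=1-e^{-z}$. Choose an integer $m\asymp\log(1/v)$ with $\alpha(m)+\sum_{h>m}\chi(h)\le v^2$.

For $t\in I$, let $G_t$, $G_t'$ and $G_t''$ be the events that $u$ is not exceeded on $I_t=I\cap(-\infty,t)$, on $J_t=I\cap[t-m,t)$ and on $I\cap(-\infty,t-2m)$, respectively. The probability of an exceedance at $t$ together with one in $[t-2m,t-m)$ is at most $mv^2+\alpha(m)$. Hence
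$$
\PP(X_t>u,\,G_t)=\PP(X_t>u,\,G'_t)\,\PP(G_t'')+O(mv^2).
$$
Since $\PP(G_t)\ge1/2$ and $0\le\PP(G_t'')-\PP(G_t)\le2mv$, the hypothesis gives
$$
\PP(X_t>u\mid G_t)=v\{V(J_t\cup\{t\})-V(J_t)\}+O(mv^2+m^{B'}v^{1+\rho'}).
$$
Replacing $J_t$ by $I_t$ changes the term in braces by at most $\sum_{h>m}\chi(h)$. The left side is at most $2v<4/5$. Summing $-\log\{1-\PP(X_t>u\mid G_t)\}$ over $t\in I$ and dividing by $z=v+O(v^2)$, we obtain
$$
H_I(z)=V(I)+O\big(|I|\{mv+m^{B'}v^{\rho'}\}\big)=V(I)+O(|I|z^\rho).\qqu\blacksquare
$$

\section*{References}
\begingroup\small\parindent0pt\parskip3pt

Berghaus, B. and B\"ucher, A. (2018), Weak convergence of a pseudo maximum likelihood estimator for the extremal index, {\it Ann. Statist.}, {\bf 46}, 2307--2335.

B\"ucher, A. and Jennessen, T. (2020), Method of moments estimators for the extremal index of a stationary time series, {\it Electron. J. Stat.}, {\bf 14}, 3103--3156.

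Chavez-Demoulin, V. and Guillou, A. (2017), Risk measure estimation for $\beta$-mixing time series and applications, arXiv:1708.04950.

Dombry, C. and Eyi-Minko, F. (2012), Strong mixing properties of max-infinitely divisible random fields, {\it Stochastic Process. Appl.}, {\bf 122}, 3790--3811.

Drees, H. (1998), Optimal rates of convergence for estimates of the extreme value index, {\it Ann. Statist.}, {\bf 26}, 434--448.

Drees, H. (2011), Bias correction for estimators of the extremal index, arXiv preprint.

Ferro, C.A.T. and Segers, J. (2003), Inference for clusters of extreme values, {\it J. R. Stat. Soc. B}, {\bf 65}, 545--556.

Goegebeur, Y. and Guillou, A. (2013), Asymptotically unbiased estimation of the coefficient of tail dependence, {\it Scand. J. Stat.}, {\bf 40}, 174--189.

Gomes, M.I., Hall, A. and Miranda, M.C. (2008), Subsampling techniques and the Jackknife methodology in the estimation of the extremal index, {\it Comput. Statist. Data Anal.}, {\bf 52}, 2022--2041.

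Hall, P. and Welsh, A.H. (1984), Best attainable rates of convergence for estimates of parameters of regular variation, {\it Ann. Statist.}, {\bf 12}, 1079--1084.

Hsing, T. (1993), Extremal index estimation for a weakly dependent stationary sequence, {\it Ann. Statist.}, {\bf 21}, 2043--2071.

Last, G. and Penrose, M.D. (2011), Poisson process Fock space representation, chaos expansion and covariance inequalities, {\it Probab. Theory Related Fields}, {\bf 150}, 663--690.

Leadbetter, M.R. (1983), Extremes and local dependence in stationary sequences, {\it Z. Wahrsch. Verw. Gebiete}, {\bf 65}, 291--306.

Lepski, O.V. (1990), On a problem of adaptive estimation in Gaussian white noise, {\it Theory Probab. Appl.}, {\bf 35}, 454--466.

Naess, A. and Gaidai, O. (2009), Estimation of extreme values from sampled time series, {\it Structural Safety}, {\bf 31}, 325--334.

Northrop, P.J. (2015), An efficient semiparametric maxima estimator of the extremal index, {\it Extremes}, {\bf 18}, 585--603.

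Rio, E. (2017), {\it Asymptotic Theory of Weakly Dependent Random Processes}, Springer, Berlin.

Robert, C.Y., Segers, J. and Ferro, C.A.T. (2009), A sliding blocks estimator for the extremal index, {\it Electron. J. Stat.}, {\bf 3}, 993--1020.

Smith, R.L. and Weissman, I. (1994), Estimating the extremal index, {\it J. R. Stat. Soc. B}, {\bf 56}, 515--528.

Tawn, J.A. (1988), Bivariate extreme value theory: models and estimation, {\it Biometrika}, {\bf 75}, 397--415.

Weissman, I. and Novak, S.Y. (1998), On blocks and runs estimators of the extremal index, {\it J. Statist. Plann. Inference}, {\bf 66}, 281--288.

Zou, N., Volgushev, S. and B\"ucher, A. (2021), Multiple block sizes and overlapping blocks for multivariate time series extremes, {\it Ann. Statist.}, {\bf 49}, 295--320.

\endgroup
\end{document}
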